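\documentclass[aps,prd,preprint,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\qq}{\langle\bar qq\rangle}
\newcommand{\qGq}{\langle\bar qGq\rangle}
\newcommand{\GG}{\langle g_s^2G^2\rangle}
\newcommand{\tr}{\mathrm{tr}}
\allowdisplaybreaks[1]

\begin{document}
\title{Baryon--antibaryon interaction and radiative corrections in QCD sum rules for hidden-bottom and -charm hexaquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\Lambda_Q$-$\bar\Lambda_Q$ sum rules with $J^{PC}=0^{++}$, $0^{-+}$, $1^{++}$ and $1^{--}$. The operator product expansion behind the published hidden-bottom masses is shown to be that of two non-interacting baryons, and the leading interaction terms are calculated. At dimension six the interaction is given by a single condensate, the square of the isoscalar vector current. With vacuum saturation, the omitted contractions multiply the $\qq^2$, $\qq\qGq$ and $\qq^4$ terms by $13/12$, $11/12$ and $7/6$. We also obtain the complete $O(\alpha_s)$ perturbative spectral densities, including annihilation diagrams. These results hold for any heavy-quark mass. In the heavy-quark limit we sum the Coulomb terms to all orders. For the conventional parameters, the corrections lower the hidden-bottom sum-rule masses by about $0.2$ GeV, to $11.5$ GeV for $0^{-+}$ and $1^{--}$ and $11.6$ GeV for $0^{++}$ and $1^{++}$. Much of the spectral weight then belongs to bottomonium plus light hadrons, so these numbers do not establish a baryonium pole.
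\end{abstract}
\maketitle

\section{Introduction}

The quark model has always left room for hadrons beyond mesons and baryons. Since the discovery of the $X(3872)$, many candidates with four or five quarks have been found in the hidden-charm and hidden-bottom sectors \cite{reviews}.

A simple six-quark candidate is a $\Lambda_Q$-$\bar\Lambda_Q$ baryonium, proposed for the $Y(4260)$ in Ref.~\cite{Qiao}. Its existence is unsettled. BESIII finds no $Y(4630)$ peak in $e^+e^-\to\Lambda_c\bar\Lambda_c$ \cite{BES}, while an analysis of the line shape \cite{SM} and chiral effective theory \cite{Liu} favor a state below threshold.

QCD sum rules \cite{SVZ} have instead given masses above threshold. Chen {\it et al.} surveyed the hidden-charm currents \cite{Chen}. Wan, Tang and Qiao \cite{WTQ} worked up to dimension 12. They obtained $11.84\pm0.22$ GeV ($0^{++}$) and $11.72\pm0.26$ GeV ($1^{--}$) for bottom, and $5.19\pm0.24$ GeV and $4.78\pm0.23$ GeV for charm, with no signal for $0^{-+}$ or $1^{++}$. Wang, Wang and Yu \cite{WWY} reached dimension 16 for charm and found Borel windows in those two channels as well. Recent work treats $P$-wave currents \cite{WW} and $\Lambda_Q\bar\Sigma_Q$ systems \cite{ZQ}; see Ref.~\cite{review} for a review. To our knowledge, all $\Lambda_Q$-$\bar\Lambda_Q$ calculations are of leading order in $\alpha_s$, and keep only the contraction in which all six quark lines join the two currents.

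For pentaquarks and tetraquarks, Kondo, Morimatsu and Nishikawa \cite{KMN} and Lucha, Melikhov and Sazdjian \cite{LMS} stressed that a product of two ordinary correlators says nothing about a multiquark pole; Ref.~\cite{Wang} takes the opposite view. In this work we make that separation for heavy baryonium and calculate the leading terms that remain. They come from light-quark annihilation into the vacuum, annihilation into a gluon, and repeated Coulomb exchange between the heavy quarks.

Section~\ref{sec:form} derives the correlators. Section~\ref{sec:num} evaluates the hidden-bottom sum rules, Sec.~\ref{sec:decay} discusses the final states, and Sec.~\ref{sec:con} concludes. The spectral densities are collected in the appendices.

\section{Formalism}\label{sec:form}

We use the currents of Ref.~\cite{WTQ},
\begin{equation}
j=\bar\eta\,\Gamma\eta,\qquad \eta=D_kQ_k,\qquad D_k=\epsilon_{ijk}\,u_i^TC\gamma_5d_j ,
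\end{equation}
with $\Gamma=1,\ i\gamma_5,\ \gamma_\mu\gamma_5,\ \gamma_\mu$ for $0^{++},\ 0^{-+},\ 1^{++},\ 1^{--}$. The light quarks are massless, $m$ is the heavy-quark mass, $J$ the spin and $P=\pm1$ the parity. In Euclidean space,
\begin{equation}
G(x)=\langle j(x)j^\dagger(0)\rangle=\int ds\,\rho(s)\,\Delta_s(x),\qquad x\ne0,
\end{equation}
where $\Delta_s$ is the scalar propagator of mass $\sqrt s$. For $J=1$ the integral multiplies $\delta_{\mu\nu}$, and terms $\partial_\mu\partial_\nu(\cdots)$ are dropped. We write $n=x/|x|$, $\qGq=m_0^2\qq$, and
\begin{gather}
a=\frac1{2\pi^2|x|^3},\qquad \xi=-\frac{\qq}{12},\qquad r=\frac{\xi^2}{a^2}=\frac{\pi^4\qq^2x^6}{36},\nonumber\\
f=\frac{\GG x^4}{768},\qquad y=\frac{m_0^2x^2}{8},\qquad \ell=\ln\frac{\mu^2x^2e^{2\gamma_E}}4 .
\end{gather}
The free light propagator is $a\slashed n$, so $\langle D_k(x)\bar D_l(0)\rangle=8a^2\delta_{kl}$. The lowest-order correlator is therefore
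\begin{equation}
G_0(x)=(24a^2)^2H(x)=\frac{36}{\pi^8x^{12}}H(x),
\end{equation}
where $H$ is the free correlator of $\bar Q\Gamma Q$ for one color.

\subsection{The non-interacting part}

Let $S(x)=\langle\eta(x)\bar\eta(0)\rangle$ be the exact baryon correlator, and define
\begin{equation}
G^{\rm free}(x)=-\tr\big[\Gamma S(x)\bar\Gamma S(-x)\big],\qquad G^{\rm int}=G-G^{\rm free}.
\end{equation}
If $\eta$ and $\bar\eta$ in the current belonged to two decoupled copies of QCD, $G^{\rm free}$ would be the exact answer. That theory has no baryonium.

Write the spectral density of $S$ as $\slashed p\,\rho^q+m\rho^m$. The one-loop formula for two fermions of masses $\sqrt{s_1}$ and $\sqrt{s_2}$ gives
\begin{equation}\label{conv}
\rho^{\rm free}(s)=\int\! ds_1ds_2\,\frac{\lambda^{1/2}}{8\pi^2s}
\Big\{\Big[s-s_1-s_2-\frac{J\lambda}{3s}\Big]\rho^q(s_1)\rho^q(s_2)-2Pm^2\rho^m(s_1)\rho^m(s_2)\Big\}.
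\end{equation}
Here $\lambda=\lambda(s,s_1,s_2)$ is the K\"all\'en function and $\sqrt{s_1}+\sqrt{s_2}\le\sqrt s$.

Equation~(\ref{conv}) ties the channels together. Put $\rho^q=\sigma_++\sigma_-$ and $m\rho^m=\sqrt s\,(\sigma_+-\sigma_-)$, where $\sigma_\pm\ge0$ describe baryons of either parity. Each product $\sigma\sigma$ multiplies $B-J\lambda/3s$, with $B=s-(\sqrt{s_1}\pm\sqrt{s_2})^2$. Since $0\le\lambda\le sB$,
\begin{equation}\label{ineq}
\tfrac23\rho^{\rm free}_{0^{-+}}\le\rho^{\rm free}_{1^{--}}\le\rho^{\rm free}_{0^{-+}},\qquad
\tfrac23\rho^{\rm free}_{0^{++}}\le\rho^{\rm free}_{1^{++}}\le\rho^{\rm free}_{0^{++}} .
\end{equation}

Now consider the operator product expansion (OPE). In a soft gluon field, with $g_s$ absorbed in $G_{\mu\nu}=G^A_{\mu\nu}t^A$, the light propagator is
\begin{equation}\label{prop}
a\Big[\slashed n+\frac{x^2}8\{\slashed n,\Sigma\}\Big],\qquad
\Sigma=\tfrac12\sigma_{\mu\nu}G_{\mu\nu},\qquad \sigma_{\mu\nu}=-\tfrac i2[\gamma_\mu,\gamma_\nu].
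\end{equation}
By vacuum saturation we mean the Wick contractions
\begin{equation}\label{sat}
\langle q(x)\bar q(0)\rangle=\xi\Big(1-\frac y2\Big),\qquad
\langle q\bar q\,G^A_{\mu\nu}\rangle=\frac{m_0^2\xi}{16}\,t^A\sigma_{\mu\nu}.
\end{equation}
Their relative sign follows from $\slashed D^2q=(D^2+\Sigma)q=0$. These are the Euclidean forms of the rules in Ref.~\cite{WTQ}.

In the diquark loop one line is conjugated by $C\gamma_5$, which reverses the sign of $\{\slashed n,\Sigma\}$. Color matrices $M$ and $N$ on the two lines combine to $\tr(M\hat N)$, where $\hat N=\tr N-N$. Thus $\hat 1=2$ and $\hat t^A=-t^A$. Using $\langle\tr\{\slashed n,\Sigma\}^2\rangle=2\GG$, the condensates on the light lines multiply $S$ by $F=1+f+r(1-y/2)^2$. For the condensates retained in Ref.~\cite{WTQ},
\begin{equation}\label{F2}
G^{\rm free}/G_0=F^2=1+2f+2r-2ry+2r\big(f+\tfrac14y^2\big)+r^2 .
\end{equation}

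Appendix~\ref{appA} converts this into spectral densities. It reproduces the light-line terms of Ref.~\cite{WTQ}, up to an overall sign convention and two errors identified there. The remaining terms of that paper have all gluons on one heavy line, and also belong to $G^{\rm free}$. Its four masses would therefore be obtained equally well in the two-copy theory.

\subsection{Interaction through condensates}

At tree level in soft quark and gluon fields, the baryon propagator is an operator $\mathcal S(x,0)$, and $G=-\langle\tr[\Gamma\mathcal S(x,0)\bar\Gamma\mathcal S(0,x)]\rangle$. Hence $G^{\rm int}$ is the vacuum covariance of the two propagators. Each of them contains only color-singlet operators. Operators with zero vacuum value, familiar from in-medium sum rules \cite{Ohtani}, now contribute.

Leaving one or both light pairs soft, and using the rules above, we find
\begin{gather}
\mathcal S(x,0)=24a^2S_Q(x)\,[1+U+W+\cdots],\qquad W=\frac{D_k(x)\bar D_k(0)}{24a^2},\nonumber\\
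U=-\frac1{12a}\sum_{q=u,d}\bar q(0)\,\Theta\,q(x),\qquad \Theta=\slashed n+\frac{x^2}{16}\{\slashed n,\Sigma\}.
\end{gather}
The antibaryon operators $\bar U$ and $\bar W$ follow from $x\leftrightarrow0$ and $n\to-n$.

The only operator of dimension three is $n_\mu V_\mu$, with $V_\mu=\bar u\gamma_\mu u+\bar d\gamma_\mu d$. The covariance therefore starts at dimension six:
\begin{equation}\label{omega}
\frac{G^{\rm int}}{G_0}\bigg|_{\dim 6}=-\frac{\langle(n\cdot V)^2\rangle}{144a^2}=-\frac{\pi^4x^6}{144}\,\langle V_\mu V^\mu\rangle .
\end{equation}
This does not use vacuum saturation. It is the OPE counterpart of $\omega$ exchange, and it is the same in all four channels. Dimension seven vanishes by Lorentz invariance.

We now apply Eq.~(\ref{sat}). Since $\Theta$ is odd in $\gamma$ matrices, only contractions of quark fields at the same point survive in $\langle U\bar U\rangle$:
\begin{equation}
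\langle U\bar U\rangle=\frac2{144a^2}\,\tr\big\langle\Theta\,[q\bar q](x)\,\Theta\,[q\bar q](0)\big\rangle .
\end{equation}
Without a gluon the trace is $12\xi^2$. A gluon can leave either $\Theta$ and enter either pair. Each of these four terms equals
\begin{equation}
\frac{x^2}{32}\,\frac{m_0^2\xi^2}{16}\,\tr(t^At^A)\,\tr\big[\{\slashed n,\sigma_{\mu\nu}\}\sigma_{\mu\nu}\slashed n\big]=3y\xi^2,
\end{equation}
because the two traces are $4$ and $48$. A gluon from a heavy line gives nothing at this dimension, since the average would be an antisymmetric tensor built from $n$ alone. Thus $\langle U\bar U\rangle=r(1+y)/6$.

For the $\qq^4$ term write $D_k=u^TM_kd$, so that $\tr M_kM_l^\dagger=8\delta_{kl}$ and $M_kM_k^\dagger=M_k^\dagger M_k=2$. Then $\langle D_k\bar D_k\rangle=24\xi^2$, and the four Wick contractions give
\begin{align}
\langle(D_k\bar D_k)^2\rangle&=\xi^4\Big[(\tr M_kM_k^\dagger)^2+\tr(M_kM_l^\dagger)\,\tr(M_lM_k^\dagger)-2\,\tr\big(M_kM_k^\dagger M_lM_l^\dagger\big)\Big]\nonumber\\
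&=(576+192-96)\,\xi^4=672\,\xi^4 .\label{eight}
\end{align}
The covariance of $W$ and $\bar W$ is therefore $r^2/6$. Altogether,
\begin{equation}\label{cond}
G^{\rm int}_{\rm cond}/G_0=\tfrac16\,(r+ry+r^2).
\end{equation}
Comparison with Eq.~(\ref{F2}) shows that, in every channel and for every $m$,
\begin{equation}\label{rescale}
\rho^{\qq^2}\to\tfrac{13}{12}\rho^{\qq^2},\qquad
\rho^{\qq\qGq}\to\tfrac{11}{12}\rho^{\qq\qGq},\qquad
\rho^{\qq^4}\to\tfrac76\rho^{\qq^4}.
\end{equation}
We have not calculated the interacting terms of dimension ten or those with four gluon fields.

\subsection{The perturbative term at order $\alpha_s$}

There are three classes of diagrams.

{\it (i) All six lines join the two currents.} A gluon between the two baryons gives $\tr\,t^A=0$. The other diagrams sum to Eq.~(\ref{conv}), expanded to first order in $\alpha_s$. The required three-loop baryon densities are known for arbitrary $m$ \cite{GKP1,GKP2} and are specified in Appendix~\ref{appB}.

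{\it (ii) A light pair closes on itself at each current.} Both loops have the same flavor. A massless loop with no external gluon is scaleless, so the gluon must join the two loops. Only the component $V_\mu^A=\bar q\gamma_\mu t^Aq$ of the pair can emit it.

We first find the share of this component in $G_0$. The color sum is $36$, of which the singlet pair supplies $\frac13\sum(\epsilon_{ijk}\epsilon_{i'jk'})^2=4$. The octet share is thus $8/9$. For $n$ along an axis, each of the 16 Dirac matrices commutes or anticommutes with $\slashed n$. The Fierz sum is then diagonal with 16 equal terms, and the vector share is $1/4$. The total share is $2/9$ per flavor. The other light pair contracts $\langle V_\mu^AV_\nu^A\rangle$ with $I_{\mu\nu}=\delta_{\mu\nu}-2n_\mu n_\nu$.

In momentum space this correlator is proportional to $(k^2\delta_{\mu\nu}-k_\mu k_\nu)\Pi$. The annihilation diagram and its $\overline{\rm MS}$ penguin counterterms replace
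\begin{equation}\label{Pi}
\Pi\to\Pi-g_s^2\Pi^2,\qquad \Pi=\frac{X}{24\pi^2},\qquad X=\ln\frac{\mu^2}{k^2}+\frac53 .
\end{equation}
Powers of $X$ are transformed with
\begin{equation}
\int\!\frac{d^4k}{(2\pi)^4}\frac{e^{ikx}}{(k^2)^{\epsilon}}=\frac{\Gamma(2-\epsilon)\,|x|^{2\epsilon-4}}{4^\epsilon\pi^2\Gamma(\epsilon)},\qquad
I_{\mu\nu}(\delta_{\mu\nu}\partial^2-\partial_\mu\partial_\nu)|x|^p=3p^2|x|^{p-2}.
\end{equation}
Up to a common factor, $e^{\epsilon X}\to\epsilon+\epsilon^2(\ell+\frac53-1-1)+\cdots$. Thus $X\to1$ and $X^2\to2(\ell-\frac13)$. With $g_s^2/24\pi^2=\alpha_s/6\pi$ and two flavors,
\begin{equation}\label{peng}
\frac{G^{\rm int}_{q\bar q}}{G_0}=-2\cdot\frac29\cdot\frac{\alpha_s}{6\pi}\cdot2\Big(\ell-\frac13\Big)=-\frac{4\alpha_s}{27\pi}\Big(\ell-\frac13\Big).
\end{equation}

{\it (iii) The heavy pair closes on itself at each current.} A loop with no external gluon is a constant, has no $Q\bar Q$ cut, and is subtracted from the current. A loop with one gluon survives only for $\Gamma=\gamma_\mu$. The replacement in Eq.~(\ref{Pi}) then applies to the massive one-loop polarization function. It multiplies the octet $Q\bar Q$ density at squared mass $t$ by $1-2g_s^2\,{\rm Re}\,\Pi(t)$. Including the octet share, the relative correction is $-(8\alpha_s/27\pi)\,h(t)$, where
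\begin{equation}\label{h}
h(t)=\ln\frac{\mu^2}{m^2}+\frac83-v^2-\frac{v(3-v^2)}2\ln\frac{1+v}{1-v},\qquad v=\sqrt{1-\frac{4m^2}t}.
\end{equation}

The sum of the three classes is given for arbitrary $m$ in Eq.~(\ref{NLO}). It simplifies for $C(\tau)=\int d^3x\,G(\mathbf x,\tau)$ at $m\tau\gg1$. The heavy quarks then stay within $\sqrt{\tau/m}\ll\tau$ of the time axis, and we may set $|x|=\tau$ in the light factors. With $L=(1+P)/2$,
\begin{equation}\label{C0}
C_0(\tau)\propto m^{3/2-L}\,\tau^{-27/2-L}\,e^{-2m\tau}.
\end{equation}
The Laplace transform of Eq.~(\ref{thr}), together with Eqs.~(\ref{peng}) and (\ref{h}), gives $C^{\rm pert}=C_0(1+\alpha_sK/\pi)$, where
\begin{equation}\label{K}
K=2\ln\frac{\mu^2}{m^2}+\frac{108}5+\frac{8\pi^2}9+8\ln\frac{m\tau}2-8\psi(6)
-\frac4{27}\Big(\ell-\frac13\Big)-\frac{8\delta_V}{27}\Big(\ln\frac{\mu^2}{m^2}+\frac83\Big).
\end{equation}
Here $m$ is the pole mass, and $\delta_V$ is one for $1^{--}$ and zero otherwise. By Eq.~(\ref{C0}), changing to $\overline m(\overline m)$ adds $\frac43(\frac32-L-2m\tau)$ to $K$.

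\subsection{Coulomb exchange}

For a heavy pair the expansion parameter is $z=\frac23\alpha_s\sqrt{m\tau}$, which is not small for bottom. We take $m\tau\to\infty$ at fixed $z$. The light fields then see the pair as a point, since singlet--octet transitions are suppressed in the multipole expansion \cite{BPSV}. The pair moves in the potential $-4\alpha_s/3R$ if it is a singlet and $+\alpha_s/6R$ if it is an octet. Hence
\begin{equation}\label{coul}
C(\tau)=C_0(\tau)\big[w_1\,g_L(z)+w_8\,g_L(-z/8)\big].
\end{equation}
The ratio of the Coulomb and free $S$-wave propagators at the origin is \cite{Voloshin}
\begin{equation}\label{g0}
g_0(z)=1+2\sqrt\pi\,z+4\sqrt\pi\sum_{k\ge2}\frac{\zeta(k)\,z^k}{\Gamma\big(\frac{k-1}2\big)} .
\end{equation}
The $P$-wave Coulomb density is proportional to the $S$-wave density times $E+z^2/\tau$. Acting with $-\partial_\tau+z^2/\tau$ on $\tau^{-3/2}g_0$ gives $g_1=(1+\frac23z^2)g_0-\frac13zg_0'$.

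It remains to find the weights. The singlet part of the current is $\frac13(\bar Q\Gamma Q)\,\mathcal O$, with $\mathcal O=D_k\bar D_k$. Therefore $w_1=\langle\mathcal O(x)\mathcal O(0)\rangle/1728a^4$, which has three pieces.
\begin{itemize}
\item The contractions in Eq.~(\ref{F2}) give $F^2/9$.
\item For one annihilating flavor, let $M,M'$ be the color matrices of the closed pairs and $N,N'$ those of the light propagators. The full color factor is $\tr(\hat NM\hat N'M')$, and its singlet part is $\frac13\tr(N\hat MN'\hat M')$. These equal $12$ and $4$ at dimension six, and $-8$ and $-8/3$ at dimension eight. The singlet share is $1/3$ in both cases.
\item By Eq.~(\ref{eight}), the total $r^2$ term of $w_1$ is $7r^2/18$, of which $r^2/9$ is already in $F^2/9$.
\end{itemize}
The sum $w_1+w_8$ is fixed by Eqs.~(\ref{F2}) and (\ref{cond}), so
\begin{equation}\label{w}
w_1=\frac{F^2}9+\frac{r(1+y)}{18}+\frac{5r^2}{18},\qquad
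w_8=\frac{8F^2}9+\frac{r(1+y)}9-\frac{r^2}9 .
\end{equation}

In the coefficient of $F^2$, the $z^k$ term of $g_L$ is multiplied by $[1+8(-1/8)^k]/9$. This vanishes for $k=1$, as required by class (i), and is positive for every $k\ge2$. The Coulomb interaction is thus invisible at order $\alpha_s$ and enhances the $S$-wave correlator at every higher order. The first such term is $\pi^2\alpha_s^2m\tau/27$.

\section{Numerical analysis}\label{sec:num}

We evaluate the hidden-bottom sum rules in the heavy-quark limit, where they reduce to short sums that can be done by hand. To isolate the new terms we keep the inputs of Ref.~\cite{WTQ}:
\begin{equation}
m=4.24\ {\rm GeV},\quad \qq=-(0.23\ {\rm GeV})^3,\quad \GG=0.88\ {\rm GeV}^4,\quad m_0^2=0.8\ {\rm GeV}^2 .
\end{equation}
The weight $e^{-\sqrt s\,\tau}$ has the logarithmic slope of the Borel weight at mass $M$ when $\tau=2M/M_B^2$. We take $\tau_0=2.25\ {\rm GeV}^{-1}$, which corresponds to $M_B^2\simeq10.5\ {\rm GeV}^2$, and $\sqrt{s_0}=12.48$ GeV. Both lie within the ranges used in Ref.~\cite{WTQ} for both of its channels, and $(\sqrt{s_0}-2m)\tau_0=9$.

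A power $\tau^{-p}$ has the density $E^{p-1}/\Gamma(p)$, where $E=\sqrt s-2m$. Write $C/C_0=\sum_dc_d(\tau/\tau_0)^d$ and $p_d=27/2+L-d$. After continuum subtraction the mass sum rule reads
\begin{equation}\label{mass}
M=2m+\frac{N_1}{\tau_0N_0},\qquad N_0=\sum_dc_d\,I(p_d),\qquad N_1=\sum_dc_d\,p_d\,I(p_d+1),
\end{equation}
with $I(p)=1-\Gamma(p,9)/\Gamma(p)$. Each power of $z$ raises $d$ by $1/2$, and $\ln(\tau/\tau_0)$ acts as $-\partial_p$. The values needed follow from $I(0)=1$, $I(\frac12)={\rm erf}\,3$ and $I(p+1)=I(p)-9^pe^{-9}/\Gamma(p+1)$.

At $\tau_0$ we have $f=0.0294$, $r=0.0520$ and $y=0.506$. For the Coulomb terms we choose $z=0.6$, that is $\alpha_s=0.29$ at the scale of the relative momentum. This gives
\begin{equation}
g_0(z)=9.44,\quad g_0(-z/8)=0.768,\quad g_1(z)=4.23,\quad g_1(-z/8)=0.839 .
\end{equation}
The non-interacting correlator is thereby multiplied by $1.73$ for $L=0$ and by $1.22$ for $L=1$. In Eq.~(\ref{K}) we use $\mu=m$, $\alpha_s=0.22$ and the $\overline{\rm MS}$ mass, so that
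\begin{equation}
K=30.64-\tfrac43L-0.79\,\delta_V+7.70\ln(\tau/\tau_0)-25.44\,\tau/\tau_0 .
\end{equation}
The term $\alpha_sK/\pi$ is added to the bracket in Eq.~(\ref{coul}). Table~\ref{tab} shows the results.

\begin{table}[h]
\caption{Hidden-bottom sum rules from Eq.~(\ref{mass}). Each row includes the previous ones. In the last row the $1^{--}$ mass is $0.01$ GeV below the $0^{-+}$ value shown.}\label{tab}
\begin{center}
\begin{tabular}{|l|ccc|ccc|}
\hline\hline
 & \multicolumn{3}{c|}{$0^{-+},\ 1^{--}$} & \multicolumn{3}{c|}{$0^{++},\ 1^{++}$}\\
 & $N_0$ & $N_1$ & $M$ (GeV) & $N_0$ & $N_1$ & $M$ (GeV)\\
\hline
non-interacting, Eq.~(\ref{F2}) & 0.1651 & 1.218 & 11.76 & 0.1076 & 0.807 & 11.81\\
annihilation, Eq.~(\ref{cond}) & 0.1760 & 1.278 & 11.71 & 0.1170 & 0.865 & 11.76\\
Coulomb, Eq.~(\ref{coul}) & 0.4343 & 2.990 & 11.54 & 0.1701 & 1.222 & 11.67\\
order $\alpha_s$, Eq.~(\ref{K}) & 0.3876 & 2.660 & 11.53 & 0.1300 & 0.922 & 11.63\\
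\hline\hline
\end{tabular}
\end{center}
\end{table}

The first row contains no interaction. It reproduces the published $11.72$ and $11.84$ GeV to within $0.04$ GeV. The annihilation terms lower the masses by $0.05$ GeV. The shift is this large because dimensions six and eight partly cancel in $G^{\rm free}$ but add in $G^{\rm int}$. Coulomb exchange gives the largest shift. With all terms included,
\begin{equation}\label{result}
M_{0^{-+}}\simeq M_{1^{--}}\simeq11.5\ {\rm GeV},\qquad M_{0^{++}}\simeq M_{1^{++}}\simeq11.6\ {\rm GeV}.
\end{equation}
The distance from the $\Lambda_b\bar\Lambda_b$ threshold at $11.24$ GeV shrinks by about $45\%$ and $30\%$, respectively.

These are estimates at fixed $s_0$ and $\tau$, and the parametric uncertainty of about $0.25$ GeV quoted in Ref.~\cite{WTQ} remains. The heavy-quark limit is crude here, because $\sqrt{s_0}-2m$ is comparable to $m$; the first row is our only check of it. The relative weights in the last two rows also depend on the mass scheme through uncalculated higher orders. We do not use this limit for charm. There Eqs.~(\ref{LO}) and (\ref{NLO}) apply and must be integrated numerically, which we have not done.

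\section{Decay analyses}\label{sec:decay}

Masses above threshold have been taken to imply dominant decays into $\Lambda_Q\bar\Lambda_Q$ \cite{WTQ}. Equation~(\ref{coul}) allows us to ask which states the currents produce.

Its singlet term is again a product. One factor is a quarkonium correlator, and the other is the correlator of the light isoscalar $0^{++}$ operator $\mathcal O$. In the third row of Table~\ref{tab} this term supplies $0.323$ of $N_0=0.434$ for $L=0$, and $0.089$ of $0.170$ for $L=1$. The $1S$ level alone, whose weight in $g_0$ is $8\sqrt\pi z^3e^{z^2}$, supplies about $0.18$. For these parameters, roughly $40\%$ of the $S$-wave ``pole'' is therefore a $1S$ bottomonium accompanied by light hadrons.

The corresponding final states are $\eta_b$, $\Upsilon$, $\chi_{b0}$ and $\chi_{b1}$, for $0^{-+}$, $1^{--}$, $0^{++}$ and $1^{++}$ respectively, together with a scalar system such as $\pi\pi$. Ref.~\cite{Chen} noted such couplings through color rearrangement, and Eq.~(\ref{w}) gives their strength. The fractions above are spectral weights. They are not branching ratios of a resonance.

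The vacuum also contributes to $\langle\mathcal O\mathcal O\rangle$, through the term $192\xi^4$ in Eq.~(\ref{eight}), once the colors are contracted as in the singlet current. Each correlator therefore has poles at the ordinary quarkonia $X$. With vacuum saturation, $\frac13\langle\mathcal O\rangle=8\xi^2$ and
\begin{equation}
|\langle0|j|X\rangle|=\frac{\qq^2}{18}\,|\langle0|\bar Q\Gamma Q|X\rangle| .
\end{equation}
These poles carry little weight, about $1\%$ of $N_0$ for the $1S$ level. They lie far below the state that the usual ansatz treats as the lowest one.

\section{Conclusions}\label{sec:con}

We have calculated the leading baryon--antibaryon interaction in the $\Lambda_Q$-$\bar\Lambda_Q$ sum rules and extended their perturbative term to order $\alpha_s$. Equations~(\ref{omega}) and (\ref{NLO}) hold for any heavy-quark mass without further approximation. Equation~(\ref{rescale}) assumes vacuum saturation, and Eq.~(\ref{coul}) also takes the heavy-quark limit. Radiative corrections to the condensate terms remain to be calculated.

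The closest earlier calculations are Refs.~\cite{Chen,WTQ,WWY}. The contractions absent from Refs.~\cite{WTQ,WWY} enter already at dimension six, so extending the OPE to higher dimensions does not recover them. Equation~(\ref{ineq}) and Appendix~\ref{appA} support Ref.~\cite{WWY} in treating $0^{-+}$ and $1^{++}$ on the same footing as their spin partners. Several of our tools have precedents. Annihilation diagrams were studied for light tetraquarks in Ref.~\cite{KJ}, and mixing with charmonium through the quark condensate in Ref.~\cite{Matheus}. Factorized radiative corrections were used for heavy four-quark currents in Ref.~\cite{Albu}.

Our results neither establish nor exclude a heavy baryonium. The masses of Ref.~\cite{WTQ} are mean energies, below $s_0$, of a non-interacting pair. The values in Eq.~(\ref{result}) include the interaction, but they too average over a continuum. Neither set is evidence against the shallow bound states favored in Refs.~\cite{SM,Liu}.

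\appendix

\section{The leading-order spectral densities}\label{appA}

The free heavy propagator is
\begin{equation}
S_Q(x)=\int_0^\infty\frac{dt}{(4\pi t)^2}\,e^{-x^2/4t-m^2t}\Big(m+\frac{\slashed x}{2t}\Big)\equiv A_Q+\slashed x\,B_Q .
\end{equation}
It gives $H=4(x^2B_Q^2-PA_Q^2)$ for $J=0$, and $H_{\mu\nu}=4\delta_{\mu\nu}(x^2B_Q^2-PA_Q^2)-8x_\mu x_\nu B_Q^2$ for $J=1$. We need the density $\rho^{(\nu)}$ of $x^{-2\nu}H$.

Insert $x^{-2\nu}=\Gamma(\nu)^{-1}\int dw\,w^{\nu-1}e^{-wx^2}$, and set $1/4t_1=\alpha\Lambda$, $1/4t_2=\beta\Lambda$ and $w=\chi\Lambda$, with $\chi=1-\alpha-\beta$. Up to derivatives $\partial_\mu\partial_\nu$, the tensor $x_\mu x_\nu$ becomes $\delta_{\mu\nu}/2\Lambda$. Then use
\begin{equation}
\Delta_s=\int_0^\infty\frac{d\Lambda}{4\pi^2}\,e^{-\Lambda x^2-s/4\Lambda},\qquad
\Lambda^ke^{-\bar s/4\Lambda}=\int_{\bar s}^\infty ds\,\frac{(s-\bar s)^{k-1}}{4^k\,\Gamma(k)}\,e^{-s/4\Lambda}.
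\end{equation}
With $Z=s-m^2(\alpha+\beta)/\alpha\beta$, the result for real $\nu>1$ is
\begin{equation}\label{rhon}
\rho^{(\nu)}(s)=\int\limits_{\alpha,\beta,\chi,Z>0}\!\! d\alpha\,d\beta\;
\frac{\chi^{\nu-2}Z^\nu\big[(\nu-1-J\chi)\,\alpha\beta Z-P(\nu+1)m^2\chi\big]}{4^{\nu+1}\pi^2\,\Gamma(\nu)\,\Gamma(\nu+2)} .
\end{equation}
For $\nu=1$, replace $(\nu-1)\chi^{\nu-2}$ by $\delta(\chi)$. For $\nu=0$ one has the two-body densities
\begin{equation}
\rho^{(0)}=\frac{s}{8\pi^2}\Big\{v^3,\ v,\ \tfrac23v^3,\ \tfrac13v(3-v^2)\Big\}
\end{equation}
for $0^{++},0^{-+},1^{++},1^{--}$, with $v^2=1-4m^2/s$.

Equations~(\ref{F2}) and (\ref{cond}) then give, in all four channels,
\begin{align}\label{LO}
\rho={}&\frac{36}{\pi^8}\rho^{(6)}+\frac{3\GG}{32\pi^8}\rho^{(4)}+\frac{13\qq^2}{6\pi^4}\rho^{(3)}-\frac{11\qq\qGq}{48\pi^4}\rho^{(2)}\nonumber\\
&+\Big[\frac{\qGq^2}{128\pi^4}+\frac{\qq^2\GG}{384\pi^4}\Big]\rho^{(1)}+\frac{7\qq^4}{216}\rho^{(0)} .
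\end{align}
The gluon condensates on a single heavy line are to be added unchanged. They are suppressed by $1/m\tau$ in the heavy-quark limit.

To compare with Ref.~\cite{WTQ}, undo the factors in Eq.~(\ref{rescale}) and put $\mathcal F_{\alpha\beta}=-\alpha\beta Z$. For example, the perturbative term is
\begin{equation}
\frac1{3\cdot5^2\cdot7\cdot2^{19}\pi^{10}}\int d\alpha\,d\beta\,\chi^4Z^6\big[(5-J\chi)\,\alpha\beta Z-7Pm^2\chi\big].
\end{equation}
For $0^{++}$ and $1^{--}$, this and every light-line condensate term agree with that paper up to one common sign. The other two perturbative terms, as printed in its arXiv version, disagree. For $0^{-+}$ the sign relative to the condensate terms is reversed. For $1^{++}$ the factor $7$ is missing, which spoils the $P$-wave cancellation at threshold. These are the two channels in which no window was found, although we cannot tell whether the errors entered the numerical work.

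\section{The perturbative spectral densities at order $\alpha_s$}\label{appB}

In terms of the pole mass and $\omega=m^2/s$, Groote, K\"orner and Pivovarov \cite{GKP1,GKP2} obtained
\begin{gather}
\rho^{q,m}(s)=\frac{s^2}{128\pi^4}\Big\{\rho_0^{q,m}\Big(1+\frac{\alpha_s}\pi\ln\frac{\mu^2}{m^2}\Big)+\frac{\alpha_s}\pi\rho_1^{q,m}\Big\},\label{GKP}\\
\rho_0^m=1+9\omega-9\omega^2-\omega^3+6\omega(1+\omega)\ln\omega,\qquad
\rho_0^q=\tfrac14-2\omega+2\omega^3-\tfrac14\omega^4-3\omega^2\ln\omega .\nonumber
\end{gather}
The functions $\rho_1^{m}$ and $\rho_1^q$ are given in closed form in Eqs.~(14) and (15) of Ref.~\cite{GKP2}. Their diquark $u^TCd$ is related to ours by a chiral rotation, so the perturbative densities coincide. Near threshold, at $\sqrt s=m+E$, both behave as
\begin{equation}\label{thr}
\rho^{q,m}\simeq\frac{E^5}{40\pi^4m}\Big\{1+\frac{\alpha_s}\pi\Big[\ln\frac{\mu^2}{m^2}+\frac{54}5+\frac{4\pi^2}9+4\ln\frac m{2E}\Big]\Big\}.
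\end{equation}

In class (ii) we use $x^{-2\nu}\ln x^2=-\partial_\nu x^{-2\nu}$. In class (iii) we use
\begin{equation}
\frac1{x^{12}}=\frac{\pi^2}{4^4\,5!\,4!}\int_0^\infty du\,u^4\Delta_u,\qquad
\Delta_t\Delta_u=\int ds\,\frac{\lambda^{1/2}(s,t,u)}{16\pi^2s}\,\Delta_s .
\end{equation}
Projecting a vector pair of momentum $p$ on spin one at total momentum $q$ gives the factor $\frac13[2+(p\cdot q)^2/st]=1+\lambda/12st$. The complete perturbative density through $O(\alpha_s)$ is
\begin{align}\label{NLO}
\rho^{\rm pert}(s)={}&\rho^{\rm free}(s)
-\frac{16\alpha_s}{3\pi^9}\Big[\ln\frac{\mu^2e^{2\gamma_E}}4-\frac13-\frac\partial{\partial\nu}\Big]\rho^{(\nu)}(s)\Big|_{\nu=6}\nonumber\\
&-\frac{\delta_V\,\alpha_s}{135\cdot2^{13}\pi^9s}\int dt\,du\;u^4\lambda^{1/2}\Big(1+\frac\lambda{12st}\Big)\rho^{(0)}_{1^{--}}(t)\,h(t).
\end{align}
Here $\rho^{\rm free}$ is Eq.~(\ref{conv}) with Eq.~(\ref{GKP}), expanded to first order. In the last term $\lambda=\lambda(s,t,u)$, and the region is $t\ge4m^2$, $u\ge0$, $\sqrt t+\sqrt u\le\sqrt s$.

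\end{document}
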